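\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\rM}{\mathrm M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\op}{o_{\P}}
\newcommand{\Op}{O_{\P}}
\DeclareMathOperator{\Scale}{Scale}
\DeclareMathOperator{\PGW}{PGW}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
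\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\ar}{ar}

\begin{document}
\title{The minimal spanning tree of the complete graph between its local limit and its scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_n$ be the minimal spanning tree of the complete graph with i.i.d.\ weights and let $\rM^\infty$ be its local limit. Angel and S\'enizergues showed that $\rM^\infty$ has a non-compact scaling limit $\cM^\infty$. We prove the two further convergences that they conjectured: $\cM^\infty$ is the limit of $M_n$ at every scale $1\ll R\ll n^{1/3}$, and it is the tangent tree of the compact scaling limit of $M_n$. We then find the exact range in which no rescaling is needed. The total variation distance between the balls of radius $R$ in $M_n$ and in $\rM^\infty$ tends to $0$ if and only if $R\ll n^{1/3}(\log n)^{-1/6}$, and to $1$ if and only if $R\gg n^{1/3}(\log n)^{-1/6}$. This holds with or without the edge weights.
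\end{abstract}

\section{Introduction}

Give the edges of the complete graph $K_n$ independent exponential weights with mean $n$. The minimal spanning tree (MST) $M_n$ is the spanning tree of least total weight, and we root it at a uniform vertex. As an unweighted tree, it has the same law for every atomless weight distribution.

We regard a tree as a rooted length space with edges of length $1$, carrying the counting measure on its vertices. The space $\Scale(a,b;X)$ is $X$ with distances multiplied by $a$ and masses by $b$. Convergence of such spaces is in distribution, for the local Gromov--Hausdorff--Prokhorov (GHP) distance of \cite{ADH}. This distance is the integral against $e^{-y}\dd y$ of the GHP distance, truncated at $1$, between the balls of radius $y$ around the roots.

\paragraph{The compact scaling limit.}
Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} proved that $\Scale(n^{-1/3},n^{-1};M_n)$ converges to a compact random tree $\cM^{\mathrm{comp}}$, which we root at a point drawn from its measure. An explicit construction of it was found by Broutin and Marckert \cite{BM}.

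\paragraph{The local limit.}
Let $\rM^\infty$ be the component of the root in the wired minimal spanning forest of the Poisson weighted infinite tree (PWIT). It is one-ended, and for each fixed $R$ the ball of radius $R$ in $M_n$ converges in law to the one in $\rM^\infty$; see \cite{AlS,A,NT}. Recently Makowiec \cite{M} showed that the expected volume of this ball is asymptotic to $R^3/36$ when first $n\to\infty$ and then $R\to\infty$, and asked what happens when $R$ grows with $n$.

\paragraph{The non-compact scaling limit.}
Our starting point is the following result.

\begin{theorem}[Angel and S\'enizergues {\cite[Theorems 3 and 4]{AS}}]\label{thm:AS}
As $r\to0$, the space $\Scale(r,2r^3;\rM^\infty)$ converges to a complete, locally compact random tree $\cM^\infty$ whose measure has full support.
\end{theorem}

In \cite{AS} the mass is scaled by $r^3/C_0$, where $C_0$ is given by an integral. By \eqref{eq:theta} below, that integral yields $C_0=\lim_{t\downarrow1}(t-1)/\theta(t)=1/2$. The tree $\cM^\infty$ is built there as a chain of compact trees accumulating at the root, so its root is a leaf.

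Theorem~\ref{thm:AS} describes $M_n$ when $n$ tends to infinity before the scale does. Angel and S\'enizergues conjectured \cite[Figure 1]{AS} that $\cM^\infty$ also arises from $M_n$ at intermediate scales, and from $\cM^{\mathrm{comp}}$ by zooming in; see also the discussion in \cite{BM}. They announced that they would study these convergences separately. We know of no proof in the literature.

\subsection{Summary of the results}

Our first result proves both conjectures.

\begin{theorem}\label{thm:scaling}
If $r=r_n\to0$ and $nr^3\to\infty$, then
\[
\Scale(r,2r^3;M_n)\underset{n\to\infty}{\longrightarrow}\cM^\infty .
\]
Moreover, $\Scale(b,2b^3;\cM^{\mathrm{comp}})\to\cM^\infty$ as $b\to\infty$.
\end{theorem}

The range of $r$ cannot be enlarged: the limit is discrete if $r$ is constant, and compact if $nr^3$ is constant. Theorem~\ref{thm:AS} is an input to the proof.

One may hope for more. In a uniform random tree, the ball of radius $R$ is close \emph{in total variation} to the ball in the local limit as soon as $R=o(n^{1/2})$, that is, at all scales below the diameter \cite[Theorem 5]{K}. The analogous statement for $M_n$ would be that this holds for all $R=o(n^{1/3})$. It is false, and our second result gives the true threshold.

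Let $d_n(R)$ be the total variation distance between the laws of the balls of radius $R$ around the roots of $M_n$ and $\rM^\infty$, seen as unlabelled rooted trees. Let $d^{\mathrm w}_n(R)\ge d_n(R)$ be the same distance when these balls carry their edge weights. Set
\[
R_n^*=n^{1/3}(\log n)^{-1/6}.
\]

\begin{theorem}\label{thm:TV}
For every sequence of positive integers $(R_n)$,
\[
d_n(R_n)\to0\iff R_n/R_n^*\to0,\qquad\qquad d_n(R_n)\to1\iff R_n/R_n^*\to\infty .
\]
The same equivalences hold for $d_n^{\mathrm w}$.
\end{theorem}

For $R_n^*\ll R\ll n^{1/3}$, the two balls therefore have the same scaling limit, although their laws are asymptotically singular. We do not identify the limit of $d_n(R)$ when $R/R_n^*$ tends to a constant.

\paragraph{Where the logarithm comes from.}
This paragraph is only a heuristic. A ball of radius $R$ holds a proportion $q\approx R^3/n$ of the vertices. It is built as small components of the random graph process merge with the giant one. In $\rM^\infty$ this growth is a branching process. In $M_n$ its rates depend on the size of the giant component, whose fluctuations are felt by all vertices of the ball at once. On each dyadic range of times above the critical point, this multiplies the variance of the growth by $1+\Theta(q)$, at an entropy cost of order $q^2$. There are about $\log n$ such ranges, so the relevant parameter is $q^2\log n$.

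\paragraph{Earlier ideas used here.}
The branching description of $\rM^\infty$, and its comparison with Kruskal's algorithm started at a fixed supercritical time, are due to Addario-Berry \cite{A}. Controlling late arrivals through a martingale for their mass and an urn for their position follows \cite{AS}. The gain from $q$ to $q^2$ in the entropy is analogous to Lacker's sharp rate for propagation of chaos \cite{L}, though we obtain it by a filtering argument. Our test statistic is made of additive functionals of fringe subtrees, for which see Janson \cite{J}.

\subsection{Organization of this paper}
Section~\ref{sec:agg} describes both trees by aggregation processes, states an entropy bound between the two, and deduces the coupling of small balls. Theorem~\ref{thm:scaling} is proved in Section~\ref{sec:scaling}, and the rest of Theorem~\ref{thm:TV} in Section~\ref{sec:test}. The longer computations are postponed to the Appendix.

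The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants. A sequence of laws $P_n$ is \emph{contiguous} to $Q_n$ if $Q_n(E_n)\to0$ implies $P_n(E_n)\to0$.

\begin{table}[ht]\centering
\caption{Main notation}
\begin{tabular}{lp{12cm}}\toprule
$\theta,\ u,\ \delta$ & survival probability at time $t$, $u=1-\theta$ and $\delta=1-tu$\\
$\nu_t,\ \nu_t^L$ & arrival rates of blocks in $\rM^\infty$ and in $M_n$; a block $b$ has $k$ vertices\\
$\cD(t),\ W_t$ & the forest grown from $a$ roots at time $\lambda=1+\eps$, and its size\\
$\bQ,\ \bP$ & its laws in $\rM^\infty$ and in $M_n$; a bar denotes a pointed version\\
$L_t,\ q$ & size of the giant component, and $q=a/(n\theta(\lambda))$\\
$F_v,\ D_x^t$ & all descendants of $v$, and the tree grown on $x$ after time $t$\\
\bottomrule\end{tabular}
\end{table}

\section{Two aggregation processes and their comparison}\label{sec:agg}

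\subsection{The Poisson--Galton--Watson aggregation process}

For $t>1$, let $\theta=\theta(t)$ be the survival probability of the Poisson--Galton--Watson tree $\PGW(t)$. Put $u=1-\theta=e^{-t\theta}$ and $\delta=1-tu$. The function $\delta$ is increasing, $\theta\sim2(t-1)$ as $t\downarrow1$, and
\begin{equation}\label{eq:theta}
\theta'=\theta u/\delta,\qquad\delta\le\theta,\qquad\delta\asymp\theta\asymp\min(t-1,1),\qquad u\asymp e^{-t}.
\end{equation}
We often use a \emph{grid} of times $t_{i+1}=t_i+\delta(t_i)/2$. On each of its intervals, $\theta$ and $u$ vary by bounded factors.

A \emph{block} $b$ is a finite rooted tree with edge weights, and $k$ always denotes its number of vertices. Let $\nu_t$ be the restriction to finite trees of the law of $\PGW(t)$ with independent uniform weights on $[0,t]$. It has mass $u$, and the shape of the tree under $\nu_t/u$ is $\PGW(1-\delta)$. Hence
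\begin{equation}\label{eq:nu}
\int k\dd\nu_t=\frac u\delta,\qquad\int k^2\dd\nu_t=\frac u{\delta^3},\qquad\nu_t(k=j)\le Cu\,j^{-3/2}e^{-c\theta^2j}.
\end{equation}

Start at a time $\lambda>1$ with $a$ isolated roots. At each time $t>\lambda$, every vertex present receives blocks at rate $\nu_t(\mathrm db)$, and the root of the block is joined to it by an edge of weight $t$. This is the process of \cite[Section 2.2]{A}. We denote its law by $\bQ$, the forest at time $t$ by $\cD(t)$, its size by $W_t$, and the final forest by $\cD$. When $a=1$ we write $D^\lambda$ for $\cD$.

The \emph{type} $\alpha_v$ of a non-root vertex $v$ is its arrival time, and $F_v$ is the tree formed by $v$ and its descendants. For a subtree $F$, we let $F(t)$ be the part present at time $t$. For $x\in\cD(t)$, the tree $D_x^t$ consists of $x$ and the trees $F_y$, where $y$ runs over the children of $x$ of type larger than $t$. Given $\cD(t)$, the $D^t_x$ are independent copies of $D^t$.

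The forest is also a multitype branching process. A vertex of type $\alpha$ has a Poisson number of children of type $\alpha$, with mean $1-\delta(\alpha)$, and further children whose types form a Poisson process of intensity $u$ on $(\alpha,\infty)$. We write $\E_\alpha$ for the expectation when $F$ is the tree of descendants of a vertex of type $\alpha$.

By \eqref{eq:theta} and \eqref{eq:nu}, $W_t/\theta(t)$ is a martingale. It follows that
\begin{equation}\label{eq:many}
\E\sum_{v\in D^\lambda\text{ non-root}}f(\alpha_v)=\frac1{\theta(\lambda)}\int_\lambda^\infty\theta'f,\qquad
\E_\alpha\sum_{v\in F}f(\alpha_v)=\frac{\theta(\alpha)f(\alpha)+\int_\alpha^\infty\theta'f}{\delta(\alpha)\theta(\alpha)} .
\end{equation}
With $\mathsf v(\lambda)=\int_\lambda^\infty\theta'/(\delta\theta)^2\le C\theta(\lambda)^{-3}$, we also have
\begin{equation}\label{eq:mom}
\E|D^\lambda|=\frac1{\theta(\lambda)},\qquad\Var|D^\lambda|=\frac{\mathsf v(\lambda)}{\theta(\lambda)},\qquad\E|D^\lambda|^j\le C_j\theta(\lambda)^{2-3j}\quad(j\ge1).
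\end{equation}
The last bound follows by induction from $\frac{\mathrm d}{\mathrm dt}\E(W_t/\theta)^j\le C_j\sum_{i=2}^ju\theta^{2-3i}\,\E(W_t/\theta)^{j-i+1}$.

\subsection{The aggregation process in the complete graph}

Fix a set $\cC$ of $L_\lambda$ vertices of $K_n$, and condition the edges between $\cC$ and its complement to have weights larger than $\lambda$. For $t\ge\lambda$, let $\cC_t$ be the set of vertices joined to $\cC$ by edges of weight at most $t$, and put $L_t=|\cC_t|$. Given the past at time $t$, the edges leaving $\cC_t$ have weights distributed as $t$ plus an exponential variable, and the edges outside $\cC_t$ are unconditioned.

So the MST of $K_n$ with $\cC$ contracted is built as follows. When $L_{t-}=L$ and $N=n-L$, each vertex of $\cC_{t-}$ receives blocks at rate $\nu_t^L(\mathrm db)$. Here $\nu_t^L$ is $N/n$ times the law of the MST of the component of a given vertex, in the graph formed by the edges of weight at most $t$ on $N$ vertices. We select $a$ vertices of $\cC$, and use the notation above for the forest that they carry. The law of this process is $\bP$.

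Blocks are attached at uniform vertices of $\cC_{t-}$. Therefore the proportion of $\cC_t$ that has grown from a given set of vertices is a martingale. In particular so is $W_t/L_t$, and $\E_\bP|\cD|=an/L_\lambda$.

We let the parameters depend on $n$, and assume that
\begin{equation}\label{eq:H}\tag{H}
\lambda=1+\eps,\quad\eps\to0,\quad n\eps^3\to\infty,\quad L_\lambda=n\theta(\lambda)+O\big(\sqrt{n/\eps}\big),\quad q:=\frac a{n\theta(\lambda)}\to0 .
\end{equation}
Constants may depend on the implied constant in \eqref{eq:H}. Define the time $T$ by $nu(T)=q^{-1/2}$. For a small absolute constant $c_*$, put
\[
s(t)=\int_\lambda^t\frac{\mathrm dy}{\theta(y)},\qquad\tau=\inf\{t\ge\lambda:|L_t-n\theta|>c_*n\theta u\}.
\]
Note that $s(T)\le C\log n$. The next two results are proved in Appendix~\ref{app:comp}.

\begin{lemma}\label{lem:giant}
Under \eqref{eq:H}, we have $\bP(\tau\le T)\to0$, and $L_t=n\theta+\Op(\sqrt{nu/\theta})$ for every deterministic $t=t_n\in[\lambda,T]$. For $t\le\tau\wedge T$ and $j\ge1$, we have $\int k^j\dd\nu_t^{L_{t-}}\le C_ju\theta^{1-2j}$.
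\end{lemma}

Apply the maximal inequality to the martingales $W/\theta$ and $W/L$. Under both $\bP$ and $\bQ$, we get
\begin{equation}\label{eq:good}
\P\big(W_t\le Kqn\theta(t)\text{ for all }t\le T,\text{ and }\cD=\cD(T)\big)\ge1-2/K-o(1).
\end{equation}
For the second condition, the expected number of arrivals after time $T$ is $q^{1/2}$ under $\bQ$. Under $\bP$, on $\{\tau>T\}$, its conditional expectation is at most $2q^{-1/2}W_T/L_T$.

Let $\Ent_t$ denote the relative entropy between two laws of the forest observed up to time $t$.

\begin{proposition}\label{prop:comp}
Assume \eqref{eq:H}. For each $K\ge1$ there is a law $\bP_K$ for the forest such that $d_{\mathrm{TV}}(\bP,\bP_K)\le2/K+o(1)$ and, for all $t\in[\lambda,\infty]$,
\[
\Ent_t(\bP_K\,|\,\bQ)\le C_K\big(q+q^2s(t\wedge T)\big).
\]
\end{proposition}

We combine this with Pinsker's inequality, and with the entropy inequality
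\begin{equation}\label{eq:entineq}
\bP_K(E)\le\frac{\Ent_t(\bP_K\,|\,\bQ)+\log2}{\log(1/\bQ(E))},\qquad E\text{ determined by }\cD(t).
\end{equation}
Letting $K\to\infty$ gives two consequences.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} If $q^2s(t_n\wedge T)\to0$, the laws of $\cD(t_n)$ under $\bP$ and $\bQ$ are at distance $o(1)$ in total variation.
\item\label{C2} If $q^2\log n=O(1)$, the law of $\cD$ under $\bP$ is contiguous to its law under $\bQ$.
\end{enumerate}

\subsection{The forest seen from a typical vertex}

From now on $a=\lceil\eps^{-2}\rceil$ unless stated otherwise, so that $q\asymp1/(n\eps^3)$. We define two probability measures on pointed forests $(\cD,v)$ by
\[
\bar\bP(f)=\frac{L_\lambda}{na}\,\E_\bP\sum_{v\in\cD}f(\cD,v),\qquad\bar\bQ(f)=\frac{\theta(\lambda)}a\,\E_\bQ\sum_{v\in\cD}f(\cD,v).
\]
Let $X$ be the weighted tree of $\cD$ that contains $v$, pointed at $v$, and let $\dep(v)$ be the distance from $v$ to its root. The type of a vertex of $\rM^\infty$ is the supremum of the weights on its ray to infinity.

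\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item Under $\bar\bQ$, the tree $X$ has the law of the component of the root of $\rM^\infty$ after deleting all edges between vertices of type at most $\lambda$. Also $\bar\bQ(\dep(v)\le R)\le(R+1)\theta(\lambda)$.
\item Let $\eps\to0$ and $n\eps^3\to\infty$, and let $\cC$ be the largest component of the graph of edges of $K_n$ with weight at most $\lambda$. Then $|\cC|=n\theta(\lambda)+\Op(\sqrt{n/\eps})$. Given $|\cC|=L_\lambda$ as in \eqref{eq:H}, consider the component of the root of $M_n$ after deleting the edges inside $\cC$. Its law is within $o(1)$, in total variation, of that of $X$ under $\bar\bP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The PWIT satisfies the mass transport principle \cite{AlS,AL}. Let each vertex send a unit mass to the first vertex of type at most $\lambda$ on its ray. The root has type at most $\lambda$ with probability $\theta(\lambda)$. Given this, the tree hanging from it through edges heavier than $\lambda$ is a copy of $D^\lambda$, by \cite[Section 2.2]{A}. This proves the identity in law.

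The types along the ray from the root form a Markov chain \cite[Section 4.3]{AS}. It starts in $(1,\lambda]$ with probability $\theta(\lambda)$. From $\alpha>\lambda$, it enters this interval with probability $\delta(\alpha)\theta(\lambda)/\theta(\alpha)\le\theta(\lambda)$.

(ii) By a theorem of Pittel and Wormald \cite{PW}, see also \cite[Corollary 2]{BR}, the variable $(|\cC|-n\theta(\lambda))/\sqrt{2n/\eps}$ is asymptotically standard normal. Given $\cC$, the weights are as in the definition of $\bP$, except that no other component at time $\lambda$ may be larger. By Lemma~\ref{lem:giant}, the expected number of other components of size at least $L_\lambda$ under $\bP$ is at most $CnL_\lambda^{-3}\eps^{-3}\to0$. So this conditioning is negligible. The formula for $\bar\bP$ then follows from the exchangeability of the trees rooted at the vertices of $\cC$.
\end{proof}

When $\dep(v)>R$, the ball of radius $R$ around $v$ lies in $X$. We may thus study balls in $\rM^\infty$ under $\bar\bQ$, and balls in $M_n$ under $\bar\bP$ with a deterministic $L_\lambda$ satisfying \eqref{eq:H}.

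\begin{proof}[Proof that $d_n^{\mathrm w}(R_n)\to0$ when $R_n=o(R_n^*)$]
Choose $\eps$ such that $\eps R_n\to0$ and $q^2\log n\to0$. By \ref{C1}, the laws of $\cD$ under $\bP$ and $\bQ$ are at distance $o(1)$. By \eqref{eq:mom}, $\theta(\lambda)|\cD|/a$ is bounded in $L^2(\bQ)$. Since $L_\lambda\sim n\theta(\lambda)$, the measures $\bar\bP$ and $\bar\bQ$ therefore have a common part of mass $1-o(1)$. Finally $\bar\bQ(\dep(v)\le R_n)\to0$.
\end{proof}

\section{The scaling limit results}\label{sec:scaling}

For larger radii, we couple the two forests exactly only up to the time
\[
\lambda'=1+\eps/q,
\]
and show that what arrives later has no effect on the scaling limit. Let $\bar v$ be the vertex $x\in\cD(\lambda')$ such that $v\in D_x^{\lambda'}$.

\subsection{Control of the late arrivals}

\begin{lemma}\label{lem:late}
Assume \eqref{eq:H} and $q\ge1/\log n$. Statements (i) and (ii) hold under each of $\bP,\bQ,\bar\bP,\bar\bQ$.
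\begin{enumerate}
\item The heights of the late trees satisfy $\max_x\hgt(D_x^{\lambda'})=\op(1/\eps)$.
\item For any partition $(B_i)$ of $\cD(\lambda')$ that is a function of $\cD(\lambda')$,
\[
\sum_i\Big(\sum_{x\in B_i}|D_x^{\lambda'}|-\frac{|B_i|}{\theta(\lambda')}\Big)^2=\op(\eps^{-6}).
\]
\item The variables $\eps^3|\cD|$ are uniformly integrable under $\bP$ and under $\bQ$.
\item The laws of $(\cD(\lambda'),\bar v)$ under $\bar\bP$ and $\bar\bQ$ are at distance $o(1)$ in total variation.
\end{enumerate}
In particular, $\bar\bP(\dep(v)\le R)\le C\eps R+o(1)$ when $R\asymp1/\eps$.
\end{lemma}

\begin{proof}
We prove (i) and (ii) under $\bP$ and $\bQ$. They then extend to $\bar\bP$ and $\bar\bQ$ by (iii). Note that $\eps\le n^{-1/4}$ for large $n$.

(i) Use the grid $(t_i)$ from $\lambda'$ to $T$. Put $\theta_i=\theta(t_i)$, $x_i=\theta_i/\eps\ge c/q$ and $h_i=\sqrt{x_i}/\theta_i$. Let $E_i$ be the event that $W_{t_i}\le Kqn\theta_i$ and that some line of descent contains more than $h_i+1$ vertices with types in $(t_i,t_{i+1}]$.

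Under $\bQ$, a vertex present at time $t_i$ acquires on average at most $\delta(t_i)/2$ children during this interval. The descendants of each such child within the interval are dominated by $\PGW(1-\delta(t_i)/2)$. This tree reaches height $h$ with probability at most $Ch^{-1}e^{-c\theta_ih}$: multiply the mean size of generation $h/2$ by the bound $C/h$ for surviving $h/2$ more generations. Since $qn\asymp\eps^{-3}$, we get $\bQ(E_i)\le CKx_i^3e^{-c\sqrt{x_i}}$. By Proposition~\ref{prop:comp} and \eqref{eq:entineq},
\[
\sum_i\bP_K(E_i)\le C_K\sum_i\frac{t_i+\log x_i}{\sqrt{x_i}}\le C_K\big(\sqrt q\log(1/q)+\sqrt\eps\log^2n\big)\to0 .
\]
Also $\sum_i\bQ(E_i)\to0$, and $\sum_i(h_i+1)\le C\sqrt q/\eps+C\eps^{-1/2}\log n=o(1/\eps)$. Types are non-decreasing along lines of descent, so (i) follows from \eqref{eq:good} on letting $K\to\infty$.

(ii) Under $\bQ$, the expectation of the sum is at most $C\eps^{-3}\theta(\lambda')^{-3}\le Cq^3\eps^{-6}$ by \eqref{eq:mom}. Under $\bP$, let $\Theta_i(t)$ be the proportion of $\cC_t$ that has grown from $B_i$ since time $\lambda'$. Before $\tau$, the bracket of this martingale grows at rate at most $\Theta_iL^{-1}\int k^2\dd\nu^L_t\le C\Theta_iu/(n\theta^4)$. Hence
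\[
n^2\,\E\Big[\sum_i\big(\Theta_i(T)-\Theta_i(\lambda')\big)^2;\tau>T\Big]\le\frac{Cqn}{\theta(\lambda')^3}\le Cq^3\eps^{-6}.
\]
It remains to note three facts. We have $\theta(\lambda')L_T/L_{\lambda'}\to1$ in probability by Lemma~\ref{lem:giant}. We have $W_{\lambda'}/\theta(\lambda')=\Op(\eps^{-3})$. And $\cD=\cD(T)$ with high probability.

(iii) Under $\bQ$, the variables are bounded in $L^2$. Since $s(\lambda')\le C\log(1/q)$, statement \ref{C1} applies at time $\lambda'$. With (ii) for the trivial partition, it shows that $\eps^3|\cD|$ has the same subsequential limits in law under $\bP$ and $\bQ$. The two means are asymptotically equal, which forces uniform integrability under $\bP$.

(iv) The two laws are obtained from $\bP$ and $\bQ$ by summing over $\bar v\in\cD(\lambda')$, with respective weights $L_\lambda/(aL_{\lambda'})$ and $\theta(\lambda)/(a\theta(\lambda'))$. The ratio of these weights tends to $1$ in probability. We conclude from \ref{C1} and the $L^2(\bQ)$ bound on $\eps^3W_{\lambda'}/\theta(\lambda')$.

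The last assertion follows from (i), (iv) and Lemma~\ref{lem:transport}(i).
\end{proof}

\subsection{Convergence to $\cM^\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
If $1/r=o(R_n^*)$, the balls of radius $\varrho/r$ in $M_n$ and $\rM^\infty$ can be coupled to agree with high probability, for each fixed $\varrho$. Theorem~\ref{thm:AS} then gives the result. By passing to subsequences, we may therefore assume that $1/r\ge cR_n^*$.

Fix $\varrho\ge1$ and a small $\eta>0$, and take $\eps=\eta r/\varrho$. Then Lemma~\ref{lem:late} applies. Couple $(X,v)$ under $\bar\bP$ with $(X',v')$ under $\bar\bQ$ so that the pairs $(\cD(\lambda'),\bar v)$ agree with high probability. Glue $X$ and $X'$ along the tree $X_0$ of $\cD(\lambda')$ that contains $\bar v$. Multiply distances by $r$ and masses by $2r^3$, and call $\mu'$ the resulting measure on $X'$. Outside an event of probability $C\eta+o(1)$, both $v$ and $v'$ have rescaled depth larger than $\varrho+3$. Every point of $X\cup X'$ is within $\op(1)$ of its projection on $X_0$.

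In each tree of $\cD(\lambda')$, choose a maximal $\eta$-separated set of vertices by a fixed rule, and let $(B_i)$ be the partition into Voronoi cells. By Theorem~\ref{thm:AS}, the number of cells that meet the ball of radius $\varrho+1$ around $\bar v$ is tight. For each of these cells, compare the masses that $X$ and $X'$ project onto it. By Lemma~\ref{lem:late}(ii) and the Cauchy--Schwarz inequality, the absolute differences sum to $\op(1)$.

The cells have diameter at most $2\eta$. So, uniformly in $y\le\varrho$, the GHP distance between the balls of radius $y$ around $v$ and $v'$ is at most
\[
3\eta+\mu'\big(\{x:|d(v',x)-y|\le3\eta\}\big)+\op(1).
\]
Integrating in $y$, the local GHP distance between the rescaled $M_n$ and the rescaled $\rM^\infty$ is at most
\[
e^{-\varrho}+3\eta+6\eta\,\mu'\big(B(v',\varrho+1)\big)+\op(1),
\]
outside an event of probability $C\eta+o(1)$. The mass appearing here is tight by Theorem~\ref{thm:AS}, uniformly in $\eta$. Letting $\eta\to0$ and then $\varrho\to\infty$ proves the first convergence.

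For the second one, let $b_j\to\infty$. By \cite{ABGM}, we can choose $n_j$ so large that $r_j=b_jn_j^{-1/3}\le1/j$ and that the laws of $\Scale(r_j,2r_j^3;M_{n_j})$ and $\Scale(b_j,2b_j^3;\cM^{\mathrm{comp}})$ are within Prokhorov distance $1/j$. Since $n_jr_j^3\to\infty$, the first convergence applies.
\end{proof}

\section{Telling the two trees apart}\label{sec:test}

In this section $R=\lfloor\beta R_n^*\rfloor$ for a fixed $\beta>0$. We have shown that $d_n^{\mathrm w}(R_n)\to0$ when $R_n=o(R_n^*)$, and both distances are non-decreasing in the radius. To finish the proof of Theorem~\ref{thm:TV}, it is therefore enough to show that
\begin{equation}\label{eq:goal}
\limsup_nd_n^{\mathrm w}(R)<1,\qquad\liminf_nd_n(R)>0,\qquad\lim_{\beta\to\infty}\liminf_nd_n(R)=1 .
\end{equation}
We take $\eps=\eta/R$ for a small fixed $\eta$. Then $q\asymp(\log n)^{-1/2}$, so both \ref{C2} and Lemma~\ref{lem:late} apply.

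The first statement in \eqref{eq:goal} is quick. Suppose that $\bar\bQ(E_n)\to0$. Then $\eps^3\#\{v:(\cD,v)\in E_n\}\to0$ in probability under $\bQ$, hence under $\bP$, and $\bar\bP(E_n)\to0$ by uniform integrability. As $\eta$ is arbitrary, the law of the weighted ball in $M_n$ is contiguous to that in $\rM^\infty$. Their distance thus stays away from $1$.

For the other two statements, we construct a test that uses only the shape of the ball.

\subsection{The statistic}

Fix a small absolute constant $\gamma>0$. Constants that appear in exponents do not depend on $\gamma$. Put $\lambda_1=1+n^{-\gamma}$ and $\theta_1=\theta(\lambda_1)$, and write $D_x=D_x^{\lambda_1}$. Our vectors are indexed by the powers $z$ of $2$ in $[n^{-\gamma/2},n^{-\gamma/4}]$, of which there are $J\asymp\log n$. For a finite rooted tree $F$, define
\[
\psi_z(F)=1-(1-z^3)^{|F|},\qquad\bar\pi_z=\int_1^\infty\theta'(\alpha)\,\E_\alpha\psi_z(F)\dd\alpha,\qquad\Phi_z(F)=z^{-1/2}\sum_{v\in F}\big(\psi_z(F_v)-\bar\pi_z\big).
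\]
For $D=D^{\lambda_1}$, let $\xi(D)$ be given by the same sum as $\Phi(D)$ with the root omitted, minus its expectation. Put $\Sigma=\theta_1\Cov(\xi)$ and, for $t\ge\lambda_1$,
\[
G(t)=\theta_1\,\E\Big[\xi(D)\Big(|D|-\frac{|D(t)|}{\theta(t)}\Big)\Big],\qquad\Gamma(t)=\theta(t)G(t)+\int_t^\infty\theta'G,\qquad\Lambda=\int_{\lambda_1}^\infty\Gamma\Gamma^{\mathsf T}\dd t .
\]
All these expectations are under $\bQ$. The following estimates are proved in Appendix~\ref{app:mom}.

\begin{lemma}\label{lem:mom}
There is a constant $K_0$ such that, for $n$ large and all $z$:
\begin{enumerate}
\item $\Sigma_{zz}\le C$;
\item $\Gamma_z(t)\le-cz^{-1/2}$ for $t-1\in[K_0z,2K_0z]$;
\item $\E_\alpha\big|\Phi(F)-\sum_{x\in F(\lambda_1)}\xi(D_x)\big|^2\le Cn^{-\gamma/2}\theta(\alpha)^{-2}$ for $\alpha\le\lambda_1$.
\end{enumerate}
\end{lemma}

Let $H=(I+\Sigma)^{-1}$ and $|y|_H^2=y^{\mathsf T}Hy$. Define
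\[
\varsigma^2=2\tr\big((H\Sigma)^2\big),\qquad S(y)=\frac{|y|_H^2-\tr(H\Sigma)}\varsigma,\qquad\mu_n=\frac{\tr(H\Lambda)}\varsigma .
\]
The next result is proved in Appendix~\ref{app:clt}.

\begin{proposition}\label{prop:clt}
We have $\varsigma\asymp\mu_n\asymp\sqrt{\log n}$. Start the processes at time $\lambda_1$ from $m\theta_1$ roots, where $m\asymp n/\sqrt{\log n}$, and assume \eqref{eq:H} for these parameters. Let $\Xi=\sum_x\xi(D_x)$, the sum being over the roots. Then $S(\Xi/\sqrt m)$ is asymptotically standard normal under $\bQ$, and $S(\Xi/\sqrt m)-\mu_nm/n$ is asymptotically standard normal under $\bP$.
\end{proposition}

\subsection{End of the proof of Theorem~\ref{thm:TV}}

\paragraph{Step 1: choosing a subtree of the ball.}
Fix $\eta'\in(0,1/5)$ and put $R'=\lceil\eta'R\rceil$. Let $U$ be uniform on $\{1,\dots,R'\}$ and $U'$ uniform on $[R/4,R/2]$, independently of everything else. Let $E$ be the event that the ball of radius $R$ around $v$ has an edge $ww'$ with the following properties. We have $d(v,w)=U$ and $d(v,w')=U+1$. Moreover, when this edge is removed from the ball, the component $F$ of $w$, rooted at $w$, has height at most $U'$.

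If $\dep(v)>R$, such an edge must lie on the ancestral line of $v$. In that case $w$ is the ancestor of $v$ at distance $U$, we have $F=F_w$, and $E=\{\hgt(F_w)\le U'\}$. If several edges qualify, we choose one at random. On $E$, we compute
\[
S^*=S\big(\Phi(F)/\sqrt{|F|}\big).
\]

Suppose that the ball reaches distance $R$ and that $E$ fails. Then $v$ is within distance $R'$ of the midpoint of a path of length at least $R/2$. The root of $\cM^\infty$ is a leaf and its balls are compact. So Theorems~\ref{thm:AS} and~\ref{thm:scaling} show that $\liminf_n\P(E)\to1$ as $\eta'\to0$, in both trees. On $E$ we have $B(v,U)\subset F\subset B(v,R)$, so the same theorems show that $|F|/R^3$ is tight in $(0,\infty)$. Both statements are uniform in $\beta$, because the limit does not depend on $\beta$.

\paragraph{Step 2: the choice is made by time $\lambda_1$.}
Call a non-root vertex \emph{old} if its type is at most $\lambda_1$. Under $\bar\bP$ or $\bar\bQ$, the law of the process together with $w$ is obtained from $\bP$ or $\bQ$ by summing over $w$. The weight of $w$ is a constant of order $R^{-4}$ times
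\[
N_w=\#\{v\in F_w:1\le d(v,w)\le R'\}.
\]
Let $N_w'=\theta_1^{-1}\#\{x\in F_w(\lambda_1):1\le d(x,w)\le R'\}$ if $w$ is old, and $N'_w=0$ otherwise. We claim that, summing over non-root vertices,
\begin{equation}\label{eq:weights}
\sum_w|N_w-N_w'|=\op(R^4).
\end{equation}
By \ref{C2}, it is enough to check this under $\bQ$. The fourth moment in \eqref{eq:mom} gives $\Delta:=\max_x|D_x|\le n^{1/4+C\gamma}=o(R)$ with high probability. Replace $N_w$ by the sum of $|D_x|$ over the vertices $x$ counted by $N'_w$. The total change is at most $2\Delta|\cD|=\op(R^4)$. By \eqref{eq:many} and \eqref{eq:mom}, the remaining differences have total expectation at most
\[
\frac a{\theta(\lambda)}\int_\lambda^{\lambda_1}\theta'(\alpha)\big(C\theta_1^{-4}\,\E_\alpha|F(\lambda_1)|\big)^{1/2}\dd\alpha\le R^3n^{C\gamma}.
\]
This proves \eqref{eq:weights}.

Under $\bP$, we restrict to the event $\{|L_{\lambda_1}-n\theta_1|\le K\sqrt{n/\theta_1}\}$. By Lemmas~\ref{lem:giant} and~\ref{lem:late}(iii), this costs an arbitrarily small probability when $K$ is large. The sum in \eqref{eq:weights} is at most $R'(|\cD|+W_{\lambda_1}/\theta_1)$. After division by $R^4$ this bound is uniformly integrable, since $nW_{\lambda_1}/L_{\lambda_1}$ is a conditional expectation of $|\cD|$. The same is true under $\bQ$.

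We may therefore use the weights $N'_w$ at a cost $o(1)$ in total variation. These weights are known at time $\lambda_1$. So, given $w$ and the past at that time, the trees $(D_x)_{x\in F_w(\lambda_1)}$ evolve as in Proposition~\ref{prop:clt}, with $m=|F_w(\lambda_1)|/\theta_1$.

\paragraph{Step 3: conclusion.}
Call an old vertex $w$ \emph{bad} if one of the inequalities
\begin{equation}\label{eq:approx}
\Big|\Phi(F_w)-\sum_{x\in F_w(\lambda_1)}\xi(D_x)\Big|\le n^{-\gamma/8}R^{3/2},\qquad\Big||F_w|-\frac{|F_w(\lambda_1)|}{\theta_1}\Big|\le R^2
\end{equation}
fails. By Lemma~\ref{lem:mom}(iii), \eqref{eq:many} and \eqref{eq:mom}, the expected number of bad vertices under $\bQ$ is at most
\[
\frac{Ca}{\theta(\lambda)}\int_\lambda^{\lambda_1}\frac{\theta'}{\theta^2}\cdot\big(n^{-\gamma/4}R^{-3}+n^{C\gamma}R^{-4}\big)=o(R).
\]
By \ref{C2}, their number is $\op(R)$ under $\bP$ too. Each $N_w$ is at most $|\cD|$, so uniform integrability shows that the selected vertex satisfies \eqref{eq:approx} with high probability. Similarly, the heights of $F_w$ and $F_w(\lambda_1)$ differ by at most $\Delta=\op(R)$. As $U'$ is uniform, $E$ agrees with high probability with $\{\hgt(F_w(\lambda_1))\le U'\}$, which is known at time $\lambda_1$.

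On $E$, Step 1 and \eqref{eq:approx} show that $m/R^3$ is tight in $(0,\infty)$. Proposition~\ref{prop:clt} gives $|\Xi|_H/\sqrt m=\Op(\sqrt J)$. With \eqref{eq:approx} and $H\le I$, this yields $S^*=S(\Xi/\sqrt m)+\op(1)$. Let $\mathsf T$ be the tail function of the standard normal law. For each fixed $y$, we obtain
\begin{align*}
\P(E,\ S^*>y)&=\P(E)\,\mathsf T(y)+o(1)&&\text{in }\rM^\infty,\\
\P(E,\ S^*>y)&=\E\big[\mathbf 1_E\,\mathsf T(y-\mu_n|F|/n)\big]+o(1)&&\text{in }M_n .
\end{align*}
The event $\{\dep(v)\le R\}$ adds an error $O(\eta)$. It can be dropped, because $\eta$ is arbitrary and does not appear in these formulas.

Now $\mu_n|F|/n\ge c\beta^3|F|/R^3$, with $c$ independent of $\beta$. Hence the expectation of $\mathbf 1_E(\ind{S^*>0}-\frac12)$ tends to $0$ in $\rM^\infty$ and stays bounded away from $0$ in $M_n$. This gives the second statement in \eqref{eq:goal}. For the third, take $\eta'$ small, then $y$ large, then $\beta$ large. The event $E\cap\{S^*>y\}$ then has probability close to $0$ in $\rM^\infty$ and close to $1$ in $M_n$. \qed

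\appendix

\section{Comparison of the two aggregation processes}\label{app:comp}

Here we prove Lemma~\ref{lem:giant} and Proposition~\ref{prop:comp}, for any $a$ satisfying \eqref{eq:H}. We use the notation
\[
\cN=nu\theta^3,\qquad\kappa=k\theta^2,\qquad k_*=2c_*n\theta u,\qquad g_t(j)=\log(1-j/n)+tj/n .
\]
On $[\lambda,T]$ the function $\cN$ tends to infinity uniformly, and
\begin{equation}\label{eq:intN}
\int_\lambda^T\frac{\mathrm dt}{\theta\cN}\le C\Big(\frac1{n\eps^3}+q^{1/2}\Big)\to0 .
\end{equation}
Call $(t,L)$ \emph{regular} if $t\in[\lambda,T]$ and $|L-n\theta|\le c_*n\theta u$. In that case $N=n-L\asymp nu$ and $1-tN/n\asymp\theta$. We also have $g_t(n\theta)=0$ and
\begin{equation}\label{eq:gprime}
-g_t'(j)=\frac1{n-j}-\frac tn\asymp\frac\theta{nu}\qquad\text{for }|j-n\theta|\le3c_*n\theta u .
\end{equation}

\subsection{The density of one rate with respect to the other}

For vertices $x,y$ of a block, let $m_b(x,y)$ be the largest weight on the path between them. Define the \emph{area} of the block at time $t$ by $\ar(b)=\sum_{\{x,y\}}(t-m_b(x,y))\ge0$.

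\begin{lemma}\label{lem:density}
We have $\nu_t^L=\rho\,\nu_t$, where $\rho=0$ for $k>N$, and otherwise
\begin{equation}\label{eq:rho}
\log\rho=\sum_{j=L}^{L+k-1}\Big(g_t(j)+\frac tn\Big)+\frac{\ar(b)}n .
\end{equation}
Moreover, $\nu_t[e^{y\ar}\mid k]\le C\exp(Cy^2t^2k^3)$ for all $y>0$.
\end{lemma}

\begin{proof}
Represent blocks as trees on $\{1,\dots,k\}$ rooted at $1$, with weights $w\in[0,t]^{k-1}$. Then $\nu_t=e^{-tk}\dd w/(k-1)!$. A weighted tree is the MST of a component exactly when two conditions hold: every other pair $\{x,y\}$ of its vertices has weight above $m_b(x,y)$, and every edge leaving it has weight above $t$. Therefore
\[
\nu_t^L=\frac{N(N-1)\cdots(N-k+1)}{n^k}\exp\Big(-\frac1n\Big[t\binom k2-\ar(b)+tk(N-k)\Big]\Big)\frac{\mathrm dw}{(k-1)!},
\]
which gives \eqref{eq:rho}.

Now make the same computation on $k$ vertices, with weights of mean $1/y$. It expresses the probability that the edges of weight at most $t$ form a connected graph, and gives
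\[
(yt)^{k-1}k^{k-2}\,\nu_t[e^{y\ar}\mid k]=\sum_{\mathsf G\text{ connected}}(e^{yt}-1)^{|E(\mathsf G)|}.
\]
As in Spencer \cite{Sp}, group the graphs according to their breadth-first search tree. The other edges join equal or consecutive generations. There are at most $2k\,\mathrm{wd}$ such pairs, where $\mathrm{wd}$ is the size of the largest generation. Since $e^{yt}-1\le yte^{yt}$, we get $\nu_t[e^{y\ar}\mid k]\le\E e^{3ytk\,\mathrm{wd}}$ for a uniform labelled tree on $k$ vertices. Finally, $\P(\mathrm{wd}\ge x)\le Ce^{-cx^2/k}$ uniformly in $k$, by Addario-Berry, Devroye and Janson \cite{ADJ}.
\end{proof}

A component of the graph on $N$ vertices is dominated by $\PGW(tN/n)$. So for regular $(t,L)$,
\begin{equation}\label{eq:dom}
\nu_t^L(k\ge j)\le Cu\,j^{-1/2}e^{-c\theta^2j},\qquad\text{and hence}\qquad\int\kappa^j\dd\nu_t^L\le C_ju\theta\quad(j\ge1).
\end{equation}
This is the last assertion of Lemma~\ref{lem:giant}.

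\subsection{A martingale for the giant component}

Define
\[
Y_t=tL_t-\sum_{j=0}^{L_t-1}\frac n{n-j},\qquad Z_t=\frac{Y_t}{\sqrt{n\theta/u}} .
\]
The arrival of a block changes $Y$ by $\Delta Y=tk-\sum_{j=0}^{k-1}n/(N-j)$. When $k=N$, we make a small correction that is described below.

To compute the drift, explore a component with exponential clocks, as in Sellke \cite{Se}. Take $N-1$ independent clocks of mean $n$. Let $A(y)$ be the number that have rung by time $y$, and let $\zeta$ be the time of the last ring. Then $k$ has the law of $\min\{j\ge1:A(tj)=j-1\}$. The process $\sum_{j=1}^{A(y)}n/(N-j)-y\wedge\zeta$ is a martingale, and stopping it at $tk$ gives
\[
\E\sum_{j=1}^{k-1}\frac n{N-j}=\E[tk\wedge\zeta].
\]
Here $tk\wedge\zeta=tk$ unless $k=N$. When $k=N$, we replace the term $tN$ in $\Delta Y$ by $\E[\zeta\mid k=N]\in[0,tN]$. With this convention $\int\Delta Y\dd\nu_t^L=-1$, which cancels the drift $L$. Thus $Y$ is a martingale. From now on we stop it at time $\tau\wedge T$.

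For regular $(t,L)$ we have
\begin{equation}\label{eq:jump}
\Big|\Delta Y+k\Big(\frac nN-t\Big)\Big|\le\frac{C\kappa^2(1+\kappa)}{\theta u\cN},\qquad\text{so that}\qquad|\Delta Y|\le\frac{C(\kappa+\kappa^3)}{\theta u}.
\end{equation}
Indeed, for $k\le N/2$ the left side is at most $nk^2/N^2$. For $k>N/2$ it is at most $Cn\log(eN)$, while $\kappa^2/(\theta u\cN)\ge cn$ and $\kappa\ge cN^{1/3}$.

By \eqref{eq:dom} and \eqref{eq:jump}, the bracket of $Y$ grows at rate at most $Cn/u$. The sum of the fourth powers of its jumps grows at mean rate at most $Cn\theta^{-2}u^{-3}$. Comparing the sum in $Y$ with an integral gives $0\le Y/n-g_t(L)\le1/N$, so that $Z_\lambda=O(1)$ by \eqref{eq:H} and \eqref{eq:gprime}. The Burkholder--Rosenthal inequality now yields
\begin{equation}\label{eq:Y4}
\E\sup_{y\le t}Y_y^4\le C(n\theta(t)/u(t))^2,\qquad t\le T .
\end{equation}

By \eqref{eq:gprime}, we have $|Y|\le Cc_*n\theta^2$ before $\tau$, that is, $|Z|\le Cc_*\sqrt\cN$. We also have $|Y_\tau|\ge cn\theta(\tau)^2$ on $\{\tau\le T\}$. For an exit by a large jump, this uses the fact that $Y$ decreases as $L$ increases beyond the regular range. Apply \eqref{eq:Y4} on each interval of the grid and sum. We get
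\begin{equation}\label{eq:tau}
\bP(\tau\le T)\le C\sum_i\frac1{\cN(t_i)}\to0,\qquad\E[Y_\tau^2;\tau\le t]\le C\sum_{t_i\le t}\frac1{(\theta u)(t_i)^2}\le C\big(\eps^{-2}+u(t)^{-2}\big).
\end{equation}
Before $\tau$, \eqref{eq:gprime} gives $|L-n\theta|\le C(u|Y|+1)/\theta$. Together with \eqref{eq:Y4}, this completes the proof of Lemma~\ref{lem:giant}.

\begin{lemma}\label{lem:expand}
Let $\tilde\rho=\rho\ind{k\le k_*}$. If $c_*$ is small enough, then for regular $(t,L)$,
\[
\int\Big(\tilde\rho-1-\frac{kY}n\Big)^2\dd\nu_t\le\frac{Cu\theta(1+Z^4)}{\cN^2},\qquad\int(\tilde\rho-1)^2\dd\nu_t\le\frac{Cu\theta(1+Z^2)}\cN .
\]
\end{lemma}

\begin{proof}
Suppose that $k\le k_*$, that is, $\kappa\le2c_*\cN$. By \eqref{eq:rho} and \eqref{eq:gprime},
\[
\log\rho=\frac{kY}n+e,\qquad\frac{kY}n=\frac{\kappa Z}{\sqrt\cN},\qquad|e|\le\frac{C(\kappa+\kappa^2)}\cN+\frac{\ar}n .
\]
In particular $\log\rho\le Cc_*\kappa+\ar/n$. Since $tu\le1$, we have $tk^{3/2}/n\le\kappa^{3/2}/\cN$. For $0\le j\le4$, Lemma~\ref{lem:density} therefore gives
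\[
\nu_t\big[(\ar/n)^je^{2\ar/n}\mid k\big]\le C(\kappa^{3/2}/\cN)^je^{C\kappa^3/\cN^2}\le C(\kappa^{3/2}/\cN)^je^{Cc_*\kappa}.
\]
Now $|\rho-1-kY/n|\le|e|+(1+\rho)\log^2\rho$. So the blocks with $k\le k_*$ contribute to the first integral at most
\[
C\cN^{-2}(1+Z^4)\int(\kappa^2+\kappa^8)e^{Cc_*\kappa}\dd\nu_t .
\]
By \eqref{eq:nu}, this has the required size when $c_*$ is small. The blocks with $k>k_*$ contribute at most $C\int(1+\kappa)^2\ind{\kappa>2c_*\cN}\dd\nu_t\le Cu\theta e^{-c\cN}$. The second bound follows from the first, using \eqref{eq:nu} and $Z^2\le C\cN$.
\end{proof}

\subsection{The entropy bound}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Run the process $\bP$ and record a modified forest. Let $\sigma$ be the first time its size exceeds $Kqn\theta$. Until time $\tau\wedge\sigma\wedge T$, it receives the same blocks as $\cD$, except for a block with $k>k_*$, which can only arrive at time $\tau$. Afterwards it grows as under $\bQ$, using independent randomness. Let $\bP_K$ be its law. The bound on $d_{\mathrm{TV}}(\bP,\bP_K)$ follows from Lemma~\ref{lem:giant} and \eqref{eq:good}.

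Set $\tilde\rho=1$ after time $\tau$. Until time $\sigma\wedge T$, the arrivals in the modified forest form a marked point process $\Pi$. Its compensator is $\tilde\rho\dd\mathsf m$, where $\mathsf m$ is the product of $\nu_y(\mathrm db)\dd y$ with the counting measure on the vertices present. There are at most $Kqn\theta(y)$ such vertices.

Let $(\cG_y)$ be the filtration generated by $\Pi$ alone. In this filtration the compensator is $\hat\rho\dd\mathsf m$, with $\hat\rho_y=\E[\tilde\rho_y\mid\cG_{y-}]$. We use the likelihood formula and the martingale representation theorem for marked point processes \cite[Chapter VIII]{Br}. In the rest of the proof, $t\le T$, integrals against $\mathsf m$ run up to time $t\wedge\sigma$, and constants depend on $K$. The likelihood formula gives
\begin{equation}\label{eq:ent}
\Ent_t(\bP_K\,|\,\bQ)=\E\int(\hat\rho\log\hat\rho-\hat\rho+1)\dd\mathsf m\le\E\int(\hat\rho-1)^2\dd\mathsf m .
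\end{equation}
The entropy does not increase after time $T$.

The key point is that the forest reveals only a fraction of order $q$ of the variance of $Y$. Precisely, $\hat Y_t=\E[Y_t\mid\cG_t]$ satisfies
\begin{equation}\label{eq:filter}
\Var(\hat Y_t)\le Cqn\theta(t)/u(t).
\end{equation}
To prove this, write $\hat Y_t=Y_\lambda+\int h\,(\mathrm d\Pi-\hat\rho\dd\mathsf m)$ with $h$ predictable for $(\cG_y)$. Then
\[
\Var(\hat Y_t)=\E\int h^2\hat\rho\dd\mathsf m=\E\int h^2\tilde\rho\dd\mathsf m .
\]
Next, split $\mathrm d\Pi-\hat\rho\dd\mathsf m$ as $(\mathrm d\Pi-\tilde\rho\dd\mathsf m)+(\tilde\rho-\hat\rho)\dd\mathsf m$. Since $Y$ is a martingale in the full filtration,
\[
\Var(\hat Y_t)=\E\big[Y_t(\hat Y_t-Y_\lambda)\big]=\E\int h\,\big(\tilde\rho\,\Delta Y+(\tilde\rho-\hat\rho)Y_{y-}\big)\dd\mathsf m .
\]
Write $|\tilde\rho-\hat\rho|\le(\sqrt{\tilde\rho}+\sqrt{\hat\rho})(|\tilde\rho-1|+|\hat\rho-1|)$ and apply the Cauchy--Schwarz inequality. After cancelling a factor $\Var(\hat Y_t)^{1/2}$, we find
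\[
\Var(\hat Y_t)\le C\,\E\int\Big(\tilde\rho\,(\Delta Y)^2+Y_{y-}^2\big[(\tilde\rho-1)^2+(\hat\rho-1)^2\big]\Big)\dd\mathsf m .
\]
Integrate over the block at a fixed time. The first term gives at most $C/(\theta u)$, by \eqref{eq:dom} and \eqref{eq:jump}. By Jensen's inequality, \eqref{eq:Y4} and Lemma~\ref{lem:expand}, the second has expectation at most
\[
2\|Y\|_4^2\,\Big\|\int(\tilde\rho-1)^2\dd\nu_y\Big\|_2\le C\,\frac{n\theta}u\cdot\frac{u\theta}\cN=\frac C{\theta u}.
\]
Hence $\Var(\hat Y_t)\le Cqn\int_\lambda^t\mathrm dy/u$, which is \eqref{eq:filter}.

At time $y$, the function $\tilde\rho-1$ equals $\frac kn(Y_{y-}-Y_\tau\ind{\tau<y})$ plus an error. This error vanishes after $\tau$, and Lemma~\ref{lem:expand} bounds it before. Condition on $\cG_{y-}$, and use \eqref{eq:Y4}, \eqref{eq:tau} and \eqref{eq:filter} in \eqref{eq:ent}. As $Y_\lambda^2\le Cn\eps$, we obtain
\[
\Ent_t(\bP_K\,|\,\bQ)\le C\int_\lambda^tqn\theta\Big[\frac u{n^2\theta^3}\Big(n\eps+\frac{qn\theta}u+\frac1{\eps^2}+\frac1{u^2}\Big)+\frac{u\theta}{\cN^2}\Big]\dd y .
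\]
The term containing $qn\theta/u$ contributes $Cq^2s(t)$. Each of the others contributes $O(q)$, by \eqref{eq:intN} and $\int_\lambda^\infty u\theta^{-2}\le C/\eps$.
\end{proof}

\section{Moment computations}\label{app:mom}

We prove Lemma~\ref{lem:mom}. Fix $z$ and put $p=z^3$. We drop the index $z$, and we omit the factor $z^{-1/2}$ from $\Phi,\xi,G,\Gamma$ throughout this appendix.

Mark each vertex independently with probability $p$. Let $I_v$ be the indicator that $F_v$ contains a mark, so that $\psi(F_v)$ is the conditional expectation of $I_v$ given the tree. Put $\pi(\alpha)=\E_\alpha\psi(F)$. Let $p_s$ be the probability that $D^s$ contains a mark, with $p_\infty=p$.

\paragraph{First estimates.}
The branching property gives $1-\pi=(1-p)\exp(-(1-\delta)\pi-\int_\alpha^\infty u\pi)$. Differentiating in $\alpha$, we get
\[
-\pi'\Big(\frac1{1-\pi}-1+\delta\Big)=\alpha\theta'\pi .
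\]
So $0\le-\pi'\le\alpha\theta'\le C$. Also $\pi\le p\,\E_\alpha|F|=p/(\delta\theta)$. Using the latter bound at $\alpha=1+z$ and the Lipschitz bound below that point, we find
\begin{equation}\label{eq:pi}
\pi\le C\min(z,p/\theta^2),\qquad\bar\pi\le Cz^2 .
\end{equation}
By inclusion--exclusion and \eqref{eq:mom},
\begin{equation}\label{eq:ps}
p_s\ge\frac p{\theta(s)}\Big(1-\frac{Cp}{\theta(s)^3}\Big),\qquad\text{and hence}\qquad p_s\ge cz^2\quad\text{for }s\le1+z .
\end{equation}
For the second bound, apply the first at $s=1+Kz$ with $K$ large, and use that $p_s$ is non-increasing in $s$.

\paragraph{Products of additive functionals.}
Let $\Psi=\sum_{v\in F}f_v$ and $\tilde\Psi=\sum_{v\in F}\tilde f_v$, where $f_v$ and $\tilde f_v$ are bounded functions of the marked tree $F_v$ with its types. Write $f,\tilde f$ for the terms of the root, and set $\Psi^\circ=\Psi-f$ and $\tilde\Psi^\circ=\tilde\Psi-\tilde f$. The subtrees of the children of the root form a Poisson process. Expanding the product at the root and iterating, we get
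\begin{equation}\label{eq:prod}
\E_\alpha[\Psi\tilde\Psi]=\E_\alpha\sum_{v\in F}\mathsf k(\alpha_v),\qquad\mathsf k(\alpha)=\E_\alpha\big[f\tilde\Psi+\tilde f\Psi^\circ\big]+\E_\alpha\Psi^\circ\;\E_\alpha\tilde\Psi^\circ .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:mom}(i) and (iii)]
Let $s\in\{\lambda_1,\infty\}$. Let $\omega_v$ be the indicator that $D_v^s$ contains a mark, where $D_v^\infty=\{v\}$. Put
\[
c_s=\frac1{\theta(s)}\int_1^s\theta'\pi,\qquad\Psi_s=\sum_{v\in F(s)}\Big(I_v-\frac{c_s}{p_s}\omega_v\Big).
\]
For $\alpha\le s$, formula \eqref{eq:many} gives
\begin{equation}\label{eq:h}
h(\alpha):=\E_\alpha\Psi_s=\frac1{\delta(\alpha)\theta(\alpha)}\int_1^\alpha\theta'(y)\big(\pi(\alpha)-\pi(y)\big)\dd y,\qquad|h|\le C\min(1,z^2/\theta^2).
\end{equation}
The bound follows from $|\pi'|\le C$ and \eqref{eq:pi}. The variable $\Psi_s^\circ$ vanishes when $F$ has no mark, and it is independent of the value of $\omega$ at the root. Its mean is $h^\circ=h-\pi+c_s$. So in \eqref{eq:prod} with $\Psi=\tilde\Psi=\Psi_s$, we have $\mathsf k=0$ above $s$, and
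\[
\mathsf k\le\pi+c_s^2/p_s+2|h^\circ|+(h^\circ)^2\qquad\text{on }(1,s].
\]

For $s=\infty$, this is at most $Cz+C\min(1,z^2/\theta^2)$. Then \eqref{eq:many} gives $\E_\alpha\Psi_\infty^2\le Cz/(\delta\theta)$. The conditional expectation of $\Psi_\infty$ given the tree is $\Phi(F)$. The variable $\xi$ is a centred Poisson sum over the children of the root, so
\[
\Var(\xi)=\int_{\lambda_1}^\infty u(\alpha)\,\E_\alpha\Phi(F)^2\dd\alpha\le Cz\int_{\lambda_1}^\infty\frac{\theta'}{\theta^2}\le\frac{Cz}{\theta_1}.
\]
This is (i).

For $s=\lambda_1$, we have $c_s\le Cz$ and $c_s^2/p_s\le C$ by \eqref{eq:pi} and \eqref{eq:ps}. Hence $\mathsf k\le C$ and $\E_\alpha\Psi_s^2\le C\theta_1/\theta(\alpha)^2$. By \eqref{eq:many}, the mean subtracted in the definition of $\xi$ is $\bar\pi-c_s$. Therefore
\[
\Phi(F)-\sum_{x\in F(s)}\xi(D_x)=\sum_{v\in F(s)}\big(\psi(F_v)-c_s\big)=\E\Big[\Psi_s+\frac{c_s}{p_s}\sum_{v\in F(s)}(\omega_v-p_s)\Bigm|F\Big].
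\]
Given $F(s)$, the $\omega_v$ are independent with mean $p_s$. So the second term also has second moment at most $C\theta_1/\theta(\alpha)^2$. Restoring the normalization and summing over $z$ gives (iii), because $\theta_1\sum_zz^{-1}\le Cn^{-\gamma/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}(ii)]
Let $t\ge1+K_0z$. Apply \eqref{eq:prod} to $\Psi=\Phi$ and $\tilde\Psi=|F|-|F(t)|/\theta(t)$. Here $\tilde f$ is determined by the type. The covariance formula for Poisson sums and \eqref{eq:many} give
\[
G(t)=\int_{\lambda_1}^\infty\theta'\mathsf k,\qquad\mathsf k(\alpha)=\E_\alpha\big[(\psi-\bar\pi)\tilde\Psi\big]+(h-\pi+\bar\pi)\,\E_\alpha\tilde\Psi .
\]

If $\alpha>t$, then $\tilde\Psi=|F|$, and $\mathsf k\le p\,\E_\alpha|F|^2+h/(\delta\theta)$. By \eqref{eq:nu} and \eqref{eq:mom}, we have $\E_\alpha|F|^2\le C\theta^{-5}$. By \eqref{eq:h} and \eqref{eq:pi},
\[
\delta\theta h=-\bar\pi+\theta\pi+\int_\alpha^\infty\theta'\pi\le-\bar\pi+Cp/\theta .
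\]
It follows that
\begin{equation}\label{eq:Glate}
\int_t^\infty\theta'\mathsf k\le\mathsf v(t)\big(-\bar\pi+Cp/\theta(t)\big).
\end{equation}

If $\alpha\le t$, then $\tilde\Psi=\sum_{x\in F(t)}(|D_x^t|-1/\theta(t))$ is centred. Conditioning on $F(t)$, we get
\[
\mathsf k(\alpha)=\E_\alpha\big[|F(t)|(1-p_t)^{|F(t)|-1}\big]\Cov\big(\psi(D^t),|D^t|\big).
\]
The function $\psi$ is increasing and $p$-Lipschitz in the size, so the covariance lies in $[0,p\,\mathsf v(t)/\theta(t)]$. The first factor equals $(\pi-\pi_2)/p_t$, where $\pi_2(\alpha)$ is the probability that at least two of the trees $D_x^t$, $x\in F(t)$, contain a mark.

For $\alpha\le1+z$, the block $F(\alpha)$ has at least $z^{-2}$ vertices with probability at least $cz$. Each of its vertices $x$ has a mark in $D_x^\alpha$ with probability $p_\alpha\ge cz^2$, independently of the others. Hence $\pi_2(\alpha)\ge cz$. Since $\lambda_1-1=o(z)$, we get $\int_{\lambda_1}^t\theta'\pi_2\ge c_0z^2$, with $c_0>0$ independent of $K_0$. By \eqref{eq:ps},
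\[
\int_{\lambda_1}^t\theta'\mathsf k\le\mathsf v(t)\big(1+Cp/\theta(t)^3\big)\big(\bar\pi-c_0z^2\big).
\]

Add this to \eqref{eq:Glate}. The terms $\pm\bar\pi$ cancel, and for $K_0$ large we obtain $G(t)\le-c_0z^2\mathsf v(t)/2$ for all $t\ge1+K_0z$. So $\Gamma(t)\le\theta(t)G(t)\le-c$ when $t-1\in[K_0z,2K_0z]$, as $\mathsf v\asymp\theta^{-3}$ there.
\end{proof}

\section{The Gaussian approximation}\label{app:clt}

We prove Proposition~\ref{prop:clt}. The processes start at time $\lambda_1$, with $q=m/n$, so \ref{C2} applies.

\subsection{The matrices $\Sigma$ and $\Lambda$}

Let $\xi_t(D)$ be the conditional expectation under $\bQ$ of $\xi$, given that the tree at time $t$ is $D$. Let $\chi$ be the increment of $\xi_t(D)$ when a block is attached at a vertex $y\in D$. Then $|\chi|\le n^{C\gamma}(|D|+k)$. Define
\[
\mathsf a_t(D)=\sum_{y\in D}\int k\chi\dd\nu_t,\qquad\mathsf b_t(D)=\sum_{y\in D}\int\chi\chi^{\mathsf T}\dd\nu_t,
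\]
and $A(t)=\theta_1\E_\bQ\mathsf a_t(D(t))$, $B(t)=\theta_1\E_\bQ\mathsf b_t(D(t))$. Computing the brackets of the martingales $\xi_t(D(t))$ and $|D(t)|/\theta(t)$ gives
\[
\Sigma=\int_{\lambda_1}^\infty B,\qquad G(t)=\int_t^\infty\frac A\theta,\qquad\Gamma(t)=\int_t^\infty A .
\]
The norms of $A$, $B$ and $\Gamma$ are at most $n^{C\gamma}u$.

By the Cauchy--Schwarz inequality, $AA^{\mathsf T}\le\theta u\delta^{-3}B\le C(t-1)^{-2}B$ as quadratic forms. For a vector $y$, an integration by parts gives Hardy's inequality
\[
(\lambda_1-1)\big(y\cdot\Gamma(\lambda_1)\big)^2+y^{\mathsf T}\Lambda y=2\int_{\lambda_1}^\infty(t-1)(y\cdot\Gamma)(y\cdot A)\dd t\le C\big(y^{\mathsf T}\Lambda y\big)^{1/2}\big(y^{\mathsf T}\Sigma y\big)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:hardy}
\Lambda+\theta_1\Gamma(\lambda_1)\Gamma(\lambda_1)^{\mathsf T}\le C\Sigma .
\end{equation}

For every vector $y$ we have $|y|_H^2\ge y_z^2/(1+\Sigma_{zz})$. The intervals in Lemma~\ref{lem:mom}(ii) have disjoint interiors, so $\tr(H\Lambda)=\int|\Gamma|_H^2\dd t\ge cJ$. The eigenvalues of $H\Sigma$ lie in $[0,1]$. With \eqref{eq:hardy}, we deduce that $\tr(H\Lambda)$, $\tr(H\Sigma)$ and $\varsigma^2$ are all of order $J$. This proves the first assertion of the proposition.

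\subsection{An approximate martingale}

We work under $\bP$ and consider
\[
V_t=\frac1{\sqrt m}\Big(\sum_x\xi_t(D_x(t))+q\,\Gamma(t)Y_t\Big).
\]
Define $T_1\le T$ by $u(T_1)=n^{-\sqrt\gamma}$. Let $T_2$ be the minimum of $T_1$, $\tau$ and the first time $t$ at which one of the following occurs:
\[
|Z_t|>n^\gamma,\qquad\sum_x|D_x(t)|^4>n^{1+\sqrt\gamma},\qquad\int_{\lambda_1}^t\Big(\Big|\sum_x\mathsf a(D_x)-mA\Big|+\Big|\sum_x\mathsf b(D_x)-mB\Big|\Big)>n^{3/5}.
\]
Then $\bP(T_2<T_1)\to0$. For the first condition, apply \eqref{eq:Y4} on the $O(\log n)$ intervals of the grid. The other two conditions concern the forest only. They have vanishing probability under $\bQ$, by \eqref{eq:mom} and the independence of the $D_x$, and so under $\bP$ by \ref{C2}.

Let $\omega$ denote any quantity of the form $n^{C\sqrt\gamma}$. Before $T_2$, Lemma~\ref{lem:expand} and \eqref{eq:jump} give
\begin{gather*}
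|Y|+|L-n\theta|\le\omega n^{1/2},\qquad|\Delta Y+k\delta/u|\le\omega k^3n^{-1/2},\\
\|\tilde\rho-1\|_{L^2(\nu_t)}\le\omega n^{-1/2},\qquad\|\tilde\rho-1-kY/n\|_{L^2(\nu_t)}\le\omega n^{-1}.
\end{gather*}
By \eqref{eq:dom}, the blocks with $k>k_*$ contribute $O(e^{-n^c})$ to the integrals below. We write $\approx$ when the integral of the norm of the difference over $[\lambda_1,T_2]$ is at most $\omega n^{-2/5}$.

Since $\xi_t(D(t))$ is a martingale under $\bQ$, and $\Gamma'=-A$, the drift of $V$ is
\[
\frac1{\sqrt m}\Big(\sum_{y\in\cD(t)}\int\chi(\rho-1)\dd\nu_t-qAY\Big)\approx\frac Y{n\sqrt m}\Big(\sum_x\mathsf a(D_x)-mA\Big)\approx0 .
\]
The derivative of its bracket is
\[
\frac1m\Big(\sum_{y\in\cD(t)}\int(\chi+q\Gamma\Delta Y)^{\otimes2}\dd\nu_t^L+(L-W)\int(q\Gamma\Delta Y)^{\otimes2}\dd\nu_t^L\Big)\approx B_q,
\]
where
\[
B_q=B+q\Big(\frac\delta u(\Gamma\Gamma^{\mathsf T})'+\frac\theta{u\delta}\Gamma\Gamma^{\mathsf T}\Big).
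\]
The matrix $B_q$ is non-negative, because it equals
\[
\theta_1\E_\bQ\sum_{y\in D(t)}\int(\chi-q\Gamma k\delta/u)^{\otimes2}\dd\nu_t+q(1-q)\frac\theta{u\delta}\Gamma\Gamma^{\mathsf T}.
\]
Finally, the expected sum of the cubed norms of the jumps of $V$ up to time $T_2$ is at most $\omega n^{-1/2}$.

By \eqref{eq:theta}, we have $(\delta/u)'=\theta/(u\delta)-1$. Hence $B_q=B+q\,\Gamma\Gamma^{\mathsf T}+q(\frac\delta u\Gamma\Gamma^{\mathsf T})'$, and
\begin{equation}\label{eq:Sigmaq}
\Sigma_q:=\int_{\lambda_1}^\infty B_q=\Sigma+q\Lambda-q\,\frac{\delta(\lambda_1)}{u(\lambda_1)}\,\Gamma(\lambda_1)\Gamma(\lambda_1)^{\mathsf T}.
\end{equation}

\subsection{Proof of the limit theorem}

We use Lindeberg's method. Let $\phi$ be a smooth function whose derivative has compact support, and put $f(y)=\phi(S(y)-\mu_nq)$. The first three derivatives of $f$ are bounded by a power of $\log n$. Let $\mathsf G_t$ be a centred Gaussian vector with covariance $\int_t^\infty B_q$, and put $f_t(y)=\E f(y+\mathsf G_t)$. Then $\partial_tf_t=-\frac12\tr(B_q\nabla^2f_t)$. Dynkin's formula, a Taylor expansion at each jump and the three estimates above give
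\[
\big|\E f_{T_2}(V_{T_2})-f_{\lambda_1}(V_{\lambda_1})\big|\le\omega n^{-2/5}\to0 .
\]

Under $\bQ$, the second moment of $m^{-1/2}\big(\Xi-\sum_x\xi_{T_1}(D_x(T_1))\big)$ is at most $n^{C\gamma-\sqrt\gamma}$. The same bound holds for the norm of $\int_{T_1}^\infty B_q$ and, on $\{T_2=T_1\}$, for $|q\Gamma(T_1)Y_{T_1}|^2/m$. For $\gamma$ small, these bounds are negative powers of $n$. By \ref{C2}, we conclude that
\[
\E_\bP f(\Xi/\sqrt m)=\E f(V_{\lambda_1}+\mathsf G_{\lambda_1})+o(1).
\]

It remains to study the Gaussian vector. By \eqref{eq:hardy} and $Y_{\lambda_1}^2\le Cn\theta_1$, we have $|V_{\lambda_1}|_H^2=O(q)$, so the shift is negligible. By \eqref{eq:hardy} and \eqref{eq:Sigmaq}, we have $(1-Cq)\Sigma\le\Sigma_q\le(1+Cq)\Sigma$. Thus $|\mathsf G_{\lambda_1}|_H^2$ is a sum of independent squared Gaussian variables with bounded variances, and its variance is $(1+O(q))\varsigma^2\to\infty$. The last term of \eqref{eq:Sigmaq} has rank one, so the mean is $\tr(H\Sigma)+q\tr(H\Lambda)+O(q)$. By Lyapunov's theorem, $S(\mathsf G_{\lambda_1})-\mu_nq$ is asymptotically standard normal. This proves the statement under $\bP$.

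Under $\bQ$ the same proof applies, with $\rho=1$ and with all the terms containing $q$ or $Y$ removed. \qed

\end{document}
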